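\documentstyle[prl,aps,twocolumn]{revtex}
\begin{document}
\draft
\title{Rigorous Constraints on the Phase Boundary and Exponents of the 2D Superconductor-Insulator Transition in a Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The superconductor-insulator transition of a thin film is analyzed in the plane of thickness $d$ and perpendicular field $B$. For a disordered lattice Ginzburg-Landau model with bounded pair amplitude, correlations in a field are proved to be bounded by those of a strictly thinner film in zero field. The $T=0$ boundary therefore obeys $d_c(B)-d_c(0)\geq {\rm const}\times B^2$ at weak fields. Independently of any model, the asymptotic exponent product $\nu z$ is shown to be the same for thickness and field tuning at all but countably many points of a smooth boundary. The products measured at finite temperature can differ, and their ratio obeys an exact relation involving the variation of the critical resistance. This relation gives the ordering found in amorphous Bi, and allows a single exponent to produce both reported values, $1.4$ and $0.7$.
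\end{abstract}

A thin superconducting film can be made insulating at $T=0$ by reducing its thickness or by applying a magnetic field \cite{Sondhi,Fisher}. Markovi\'{c}, Christiansen and Goldman \cite{MCG} varied both parameters in amorphous Bi. They found a boundary $d_c(B)-d_c(0)\propto B^x$ with $x\approx1.4$, and an exponent product $\nu z$ of $1.4\pm0.2$ for thickness tuning but $0.7\pm0.2$ for field tuning. A fuller study left both the shape of the boundary and the factor of two unexplained \cite{PRB}, and unequal products were later reported in NbSi \cite{NbSi,Aubin}. Scaling theory predicts a single product and $x=1/(2\nu)$ \cite{Fisher}, but it assumes the form of the critical behavior. The rigorous information on the boundary comes from the diamagnetic inequality of Messager, Miracle-Sole and Pfister \cite{MMP}, which gives $d_c(B)\geq d_c(0)$ and leaves open whether the field moves the transition at all. Strict versions are known for the ground state energy of lattice bosons \cite{Nie} and for percolation thresholds of frustrated Ising models \cite{Frust}. Recent comparison inequalities for disordered XY models concern zero field \cite{Pei}. In this work we prove a strict and quantitative shift of the boundary, which to our knowledge is the first for the critical point of a fluctuating $U(1)$ order parameter in a uniform field. We also determine how the exponents for the two directions are related, both asymptotically and at finite temperature. No new measurements are reported.

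We begin with the exponents, for which no microscopic model is needed. Let the sheet resistance $R(d,B,T)$ be smooth for $T>0$. As in the experiment, the boundary $d=d_c(B)$ is the line on which $R$ takes a temperature-independent value $R_c(B)$. We assume $0<d_c'(B)<\infty$. The data are analyzed with the form
\begin{equation}
R=R_c\,f(\delta\,t),\qquad t\propto T^{-1/\nu z},  \label{scal}
\end{equation}
where $\delta$ is $d-d_c$ or $B-B_c$. Provided $f'(0)\neq0$, the factor $t(T)$ that collapses the data is proportional to the slope of the isotherm at the boundary. This slope is $S_d=-\partial R/\partial d>0$ or $S_B=\partial R/\partial B>0$. The apparent exponents are thus given by $1/(\nu z)_{d,B}=-\partial\ln S_{d,B}/\partial\ln T$.

The two slopes are not independent. Differentiating $R(d_c(B),B,T)=R_c(B)$ along the boundary gives
\begin{equation}
d_c'(B)\,S_d(T)=S_B(T)-R_c'(B).  \label{sum}
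\end{equation}
A further derivative with respect to $T$ gives $d_c'\,\partial_TS_d=\partial_TS_B$, and hence, wherever these derivatives are nonzero,
\begin{equation}
\frac{(\nu z)_B}{(\nu z)_d}=\frac{S_B(T)}{S_B(T)-R_c'(B)}.  \label{ratio}
\end{equation}
The field-tuned product is the smaller one exactly when the critical resistance decreases along the boundary. Such a decrease was observed in Bi \cite{MCG,PRB}. A sum of three distinct powers of $T$ has at most two positive zeros unless it vanishes identically. Therefore, by Eq.~(\ref{sum}), both slopes can follow exact power laws at three or more temperatures only if the exponents are equal and $R_c'=0$.

Over a short temperature range the departure from a power law is easily missed. Suppose that $S_B=|R_c'|\,(T/T_m)^{-y}$ and $R_c'<0$. Then Eq.~(\ref{sum}) reads
\begin{equation}
d_c'S_d=2|R_c'|\left(\frac{T}{T_m}\right)^{-y/2}\cosh\left(\frac y2\ln\frac{T}{T_m}\right).  \label{cosh}
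\end{equation}
Take $1/y=0.7$, and let $T_m=0.265$ K be the geometric center of the measured range, $0.14$ to $0.5$ K. The last factor stays between $1$ and $1.11$. Thus $S_d$ is within about $5\%$ of a pure power law with $\nu z=1.4$, although only one exponent is present. This example does not single out $0.7$ as the true value, since the constant could equally be part of $S_B$. It drops out of the mixed derivatives $\partial_TS_d$ and $\partial_TS_B$, which give identical exponents at every temperature.

The asymptotic exponents can be compared without assuming Eq.~(\ref{scal}), or any regularity of the data. Let $T_0(d,B)>0$ be any characteristic energy defined on the insulating side, $d<d_c(B)$, where $d_c$ is continuous and strictly increasing. Put
\begin{eqnarray}
p_d(B)&=&\lim_{\delta\downarrow0}\frac{\ln T_0(d_c(B)-\delta,B)}{\ln\delta},\nonumber\\
p_B(B)&=&\lim_{\delta\downarrow0}\frac{\ln T_0(d_c(B),B+\delta)}{\ln\delta}.
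\end{eqnarray}
{\it Among the fields at which both limits exist and $0<d_c'<\infty$, there are at most countably many with $p_d\neq p_B$.}

The proof is Blumberg's argument on boundary values of arbitrary functions \cite{Blumberg}, applied to $\varphi=\ln T_0/\ln[d_c(B)-d]$. This function tends to $p_d$ along the thickness scan. It tends to $p_B$ along the field scan, because $\ln[d_c(B+\delta)-d_c(B)]/\ln\delta\to1$. If $p_d>p_B$, there are a rational $q$ and an integer $n$ such that, for $0<\delta<1/n$, $\varphi>q$ on the first scan and $\varphi<q$ on the second. Two fields $B<B'$ with the same $q$ and $n$ cannot satisfy both $B'-B<1/n$ and $d_c(B')-d_c(B)<1/n$. If they did, the point $(d_c(B),B')$ would lie on the field scan of $B$ and on the thickness scan of $B'$. Each pair $(q,n)$ therefore labels a discrete set, and the union of these sets is countable. The case $p_d<p_B$ is identical.

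The values $1.4$ and $0.7$ thus cannot both be asymptotic along an arc of a single smooth boundary. Moreover, if $\nu z\geq1$ for thickness tuning, as follows from the usual arguments for $\nu\geq1$ and $z=1$ \cite{Chayes,Fisher}, the same bound holds for field tuning outside the countable set.

We now turn to the position of the boundary. The film is represented in the standard way by a $(2+1)$-dimensional lattice model \cite{Cha}, in which we retain the fluctuations of the pair amplitude. The lattice is periodic, of size $L\times L\times N$, with $L\geq4$ even and $N\geq3$. The last direction is imaginary time, so $N\propto1/T$. Each site carries $\psi_i=r_ie^{i\theta_i}$, with $0\leq r_i\leq1$ as for the transverse part of a pseudospin \cite{MaLee}. The weight is $e^{-S}\prod_i\lambda_i(dr_i)\,d\theta_i$, where
\begin{equation}
-S=\sum_{\langle ij\rangle}J_{ij}r_ir_j\cos(\theta_i-\theta_j-A_{ij})+d\sum_ir_i^2 .  \label{model}
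\end{equation}
Thickness enters through the Ginzburg-Landau mass. The quenched disorder is arbitrary, subject to two conditions: $0<J_-\leq J_{ij}\leq J_+$, and $r^2$ has variance at least $v>0$ under each probability measure $\lambda_i$. An example is $\lambda_i\propto e^{-h_ir^2-br^4}r\,dr$ with bounded random $h_i$. The disorder may be constant in time, as it is in a film.

The phases $A_{ij}=-A_{ji}$ are real. Divide the sites of each time slice into disjoint $2\times2$ squares, which we call cells. Let $\Phi_p$ be the sum of $A_{ij}$ around cell $p$, and put
\begin{equation}
\sigma=\min_p|\sin(\Phi_p/2)| .
\end{equation}
In a perpendicular field, $\Phi_p=2\pi B{\cal A}_p/\Phi_0$, where $\Phi_0$ is the flux quantum. If the cell areas ${\cal A}_p$ lie between ${\cal A}_-$ and ${\cal A}_+$, then $\sigma\geq2B{\cal A}_-/\Phi_0$ for $0\leq B\leq\Phi_0/2{\cal A}_+$.

Our main result is the following. {\it For every $d_0$ there is a constant $0<\kappa\leq1$, depending only on $J_\pm$, $v$ and $d_0$, such that for $|d|\leq d_0$,}
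\begin{equation}
\left|\langle\psi_i\psi_j^*\rangle_{d,A}\right|\leq\langle\psi_i\psi_j^*\rangle_{d-\kappa\sigma^2,\,0}  \label{main}
\end{equation}
{\it for all $L$, $N$, $A$, all sites $i,j$ and every realization of the disorder.}

The proof has three steps. The flux lowers the bond energies at fixed amplitudes. This suppresses the amplitudes on a sublattice. That suppression is in turn at least as harmful as a uniform decrease of $d$. Below, $\kappa_1,\kappa_2,\dots$ are positive constants depending only on $J_\pm$, $v$ and $d_0$.

Some known facts are needed first. At fixed amplitudes the phases form an XY model with couplings $K_{ij}=J_{ij}r_ir_j$ and partition function $Z_A(r)$. Let $C_{ij}(r)$ be the average of $\cos(\theta_i-\theta_j)$ in this model when $A=0$. By Ginibre's inequality \cite{Ginibre}, $C_{ij}$ is nonnegative and increasing in every coupling. (Increasing will always mean nondecreasing.) The amplitudes have the distribution
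\begin{equation}
\mu_A\propto Z_A(r)\,e^{d\sum_ir_i^2}\prod_i\lambda_i(dr_i),
\end{equation}
and $\mu_A(m)$ denotes the average of a function $m(r)$.

The derivative $\partial_i\ln Z_0=\sum_jJ_{ij}r_jC_{ij}$ is increasing in every amplitude, so the mixed derivatives of $\ln Z_0$ are nonnegative. The FKG inequality \cite{FKG} then states that increasing functions have nonnegative covariance under $\mu_0$. This is the analog of a familiar property of real spins \cite{PV}. It remains true when single-site terms are added to the action, or when some amplitudes are fixed. Differentiation shows that the conditional average of a smooth increasing function is then increasing in the fixed amplitudes.

Finally, each site has six bonds of bounded strength. The conditional distribution of up to four amplitudes, or of the angles at up to four sites, therefore has a density bounded below by a constant, relative to $\prod\lambda_i$ or to the uniform measure. We call this the local bound.

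The first step uses the duplication of Refs.~\cite{Ginibre,MMP}. Fix the amplitudes and take independent copies $\theta$ in the field and $\theta'$ in zero field. Write $\theta=u+u'$ and $\theta'=u-u'$, which maps uniform angles $u,u'$ to uniform angles $\theta,\theta'$. For a bond $e=(ij)$, define $a_e(u)=u_i-u_j-A_{ij}/2$, $c_e=\cos a_e$ and $s_e=\sin a_e$. The joint weight becomes
\begin{equation}
\exp\Big[2\sum_eK_e\,c_e(u)\,c_e(u')\Big],  \label{dup}
\end{equation}
and $E$ denotes the normalized average with this weight. Expanding the exponential shows that $E[g(u)g(u')]$ is a sum of squares for any real $g$. The choice $g=\sin(u_i-u_j-\gamma/2)$ gives
\[
C_{ij}-\langle\cos(\theta_i-\theta_j-\gamma)\rangle_{r,A}=2E[g(u)g(u')]\geq0
\]
for every $\gamma$. Hence
\begin{equation}
|\langle e^{i(\theta_i-\theta_j)}\rangle_{r,A}|\leq C_{ij}(r),  \label{mmp}
\end{equation}
which is the inequality of Ref.~\cite{MMP}. In particular, the bond energy deficit
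\begin{eqnarray}
\Delta_{ij}&=&C_{ij}-\langle\cos(\theta_i-\theta_j-A_{ij})\rangle_{r,A}\nonumber\\
&=&2E[s_e(u)s_e(u')]
\end{eqnarray}
is nonnegative. We claim that for each bond $e$ of a cell $p$,
\begin{equation}
\Delta_e\geq\kappa_1\sigma^2\prod_{k\in p}r_k^{16}.  \label{deficit}
\end{equation}

Orient the bonds around the cell and number them $1$ to $4$, with $e=1$. Then $a_1+a_2+a_3+a_4=\alpha$, where $\alpha=-\Phi_p/2$. Let $E_p$ be the average with these four bonds removed from Eq.~(\ref{dup}). The expression $\|g\|^2=E_p[g(u)g(u')]$ defines a seminorm. Restoring the four bonds changes the normalization by a factor of at most $e^{8J_+}$. Expanding their weights gives
\begin{equation}
\Delta_1\geq2e^{-8J_+}\sum_{n_1,\dots,n_4\geq0}\ \prod_{l=1}^4\frac{(2K_l)^{n_l}}{n_l!}\ \Big\|s_1\prod_{l=1}^4c_l^{n_l}\Big\|^2 .  \label{fock}
\end{equation}

To bound this sum we construct a polynomial in the four cosines which recovers the sign of $s_1$. Consider
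\begin{equation}
\Pi(y)=\prod_{\eta,\eta'=\pm1}\left[y-\cos(a_2+\eta a_3+\eta'a_4)\right].
\end{equation}
It is even in each of $a_2,a_3,a_4$ separately. It is therefore a polynomial in $y,c_2,c_3,c_4$, of degree at most four in each. Put $\zeta=s_1\sin\alpha$ and separate the even and odd powers of $\zeta$:
\begin{equation}
\Pi(c_1\cos\alpha\pm\zeta)=P_0\pm\zeta P_1 .  \label{split}
\end{equation}
Since $\zeta^2=(1-c_1^2)\sin^2\alpha$, both $P_0$ and $P_1$ are polynomials in $c_1,\dots,c_4$. They have degree at most four in each variable, and their coefficients are bounded uniformly in $\alpha$.

Now $c_1\cos\alpha+\zeta=\cos(\alpha-a_1)=\cos(a_2+a_3+a_4)$ is a root of $\Pi$. Hence $P_0=-\zeta P_1$, and the polynomial $Q=-P_0P_1$ satisfies
\begin{equation}
s_1Q=W\sin\alpha,\qquad W=s_1^2P_1^2\geq0 .  \label{key}
\end{equation}
With the lower sign, Eq.~(\ref{split}) reads $\Pi(\cos(\alpha+a_1))=-2\zeta P_1$. The factor with $\eta=\eta'=1$ on the left equals $-2\zeta$. Thus $P_1$ is the product of the other three factors,
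\[
\cos(2\alpha-a_2-a_3-a_4)-\cos(a_2+\eta a_3+\eta'a_4),
\]
and by continuity this holds at $\zeta=0$ as well. In each factor the two terms have different frequencies, so $W$ is a nonzero trigonometric polynomial in $a_2,a_3,a_4$ for every $\alpha$. Its uniform average is positive, continuous and periodic in $\alpha$, and so has a positive minimum. Because $W\geq0$, the local bound gives $\|W\|^2\geq\kappa_2$.

The polynomial $Q$ has bounded coefficients and degree at most eight in each cosine. Applying the triangle and Cauchy-Schwarz inequalities to Eq.~(\ref{key}) yields
\[
\sum_{n_1,\dots,n_4\leq8}\Big\|s_1\prod_lc_l^{n_l}\Big\|^2\geq\kappa_3\sin^2\alpha .
\]
Each site of the cell belongs to two of its bonds, and $r_k\leq1$. The coefficients of these terms in Eq.~(\ref{fock}) are therefore at least a constant times $\prod_{k\in p}r_k^{16}$. This proves Eq.~(\ref{deficit}).

In the second step the deficit is converted into a single-site potential. Let $F=\ln Z_0-\ln Z_A$, so that $\mu_A\propto e^{-F}\mu_0$. Its derivative $\partial_iF=\sum_jJ_{ij}r_j\Delta_{ij}$ is nonnegative. By Eq.~(\ref{deficit}), it obeys
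\begin{equation}
\partial_iF\geq J_-\kappa_1\sigma^2\prod_{k\in p}r_k^{17},\qquad i\in p.  \label{dF}
\end{equation}
Let $X$ consist of one corner from each cell, and let $r_X$ denote the amplitudes on $X$. Since $e^{-F}$ is decreasing, the FKG inequality gives
\begin{equation}
\mu_A(m|r_X)\leq\mu_0(m|r_X)  \label{cond}
\end{equation}
for every increasing $m$. Put $H(r_X)=\mu_0(e^{-F}|r_X)$. For $i\in X$,
\begin{eqnarray}
\partial_i\ln H&=&\mu_A(\partial_i\ln Z_0|r_X)-\mu_0(\partial_i\ln Z_0|r_X)\nonumber\\
&&-\,\mu_A(\partial_iF|r_X).
\end{eqnarray}
The first line is at most zero by Eq.~(\ref{cond}). In the second line, the other three corners of the cell are integrated over. The local bound applies to them, and $\int r^{17}d\lambda_k\geq(\int r^4d\lambda_k)^{17/4}\geq v^{17/4}$. Equation (\ref{dF}) thus gives $\partial_i\ln H\leq-\kappa_4\sigma^2r_i^{17}$, and we may take $\kappa_4\leq1$.

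Set $\epsilon=\kappa_4\sigma^2/18$ and define
\begin{equation}
\rho\propto\mu_0\exp\Big(-\epsilon\sum_{i\in X}r_i^{18}\Big).
\end{equation}
The distribution of $r_X$ under $\mu_A$, relative to that under $\rho$, has a density proportional to $H\exp(\epsilon\sum_Xr_i^{18})$. We have just shown that this density is decreasing. The function $\bar m=\mu_0(m|r_X)=\rho(m|r_X)$ is increasing. Equation (\ref{cond}) and the FKG inequality for $\rho$ therefore give
\begin{equation}
\mu_A(m)\leq\mu_A(\bar m)\leq\rho(\bar m)=\rho(m)  \label{step2}
\end{equation}
for every smooth increasing $m$. The field has now been eliminated.

The third step is a differential inequality of the kind introduced by Aizenman and Grimmett for percolation \cite{AG}. For $0\leq\tau\leq1$, and $0\leq\epsilon'\leq1$ to be chosen, let
\[
\rho_\tau\propto\mu_0\exp\Big[-(1-\tau)\epsilon\sum_{i\in X}r_i^{18}-\tau\epsilon'\sum_jr_j^2\Big].
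\]
All these measures obey the FKG inequality and the local bound, uniformly in $\tau$. We claim that under $\rho_\tau$, for neighboring sites $i,j$ and $n=2$ or $18$,
\begin{equation}
{\rm Cov}(m,r_i^n)\geq\kappa_5\,{\rm Cov}(m,r_j^2).  \label{move}
\end{equation}

Let $G(r_j)=\rho_\tau(r_i^n|r_j)$. The FKG inequality at fixed $r_j$ gives ${\rm Cov}(m,r_i^n)\geq{\rm Cov}(m,G)$. It is therefore enough to show that $G-\kappa_5r_j^2$ is increasing. The derivative $\partial C_{ij}/\partial K_{ij}$ is the variance of $\cos(\theta_i-\theta_j)$, which is at least a constant $w>0$ by the local bound. Thus $C_{ij}-wK_{ij}$ is nonnegative and increasing in all couplings. It follows that $\partial_j\ln Z_0-wJ_{ij}^2r_jr_i^2$ is increasing in all amplitudes, and so
\begin{eqnarray}
G'(r_j)&=&{\rm Cov}(r_i^n,\partial_j\ln Z_0\,|\,r_j)\nonumber\\
&\geq&wJ_-^2\,r_j\,{\rm Cov}(r_i^n,r_i^2\,|\,r_j).
\end{eqnarray}
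The last covariance is half the average of $(r^n-\tilde r^n)(r^2-\tilde r^2)$ over two independent copies $r,\tilde r$ of $r_i$. For both values of $n$ this product is at least $|r^2-\tilde r^2|^{10}$. By the local bound and Jensen's inequality, its average is at least a constant times $(2v)^5$. Hence $G'\geq2\kappa_5r_j$ for some $0<\kappa_5\leq1$, which proves Eq.~(\ref{move}).

Every site of a cell, including its corner in $X$, can be reached from that corner in one or two steps. Applying Eq.~(\ref{move}) along these steps gives
\[
\sum_j{\rm Cov}(m,r_j^2)\leq4\kappa_5^{-2}\sum_{i\in X}{\rm Cov}(m,r_i^{18}).
\]
With $\epsilon'=\kappa_5^2\epsilon/4$, we obtain
\[
\frac{d\rho_\tau(m)}{d\tau}=\epsilon\sum_{i\in X}{\rm Cov}(m,r_i^{18})-\epsilon'\sum_j{\rm Cov}(m,r_j^2)\geq0 .
\]
Here $\rho_0=\rho$, while $\rho_1$ is the zero-field distribution at thickness $d-\epsilon'$. Now choose $m=r_ir_jC_{ij}(r)$, with $i,j$ arbitrary. Equations (\ref{mmp}) and (\ref{step2}) give
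\[
|\langle\psi_i\psi_j^*\rangle_{d,A}|\leq\mu_A(m)\leq\rho(m)\leq\rho_1(m).
\]
This is Eq.~(\ref{main}) with $\kappa=\kappa_4\kappa_5^2/72$, and the proof is complete.

Since $\kappa$ does not depend on $L$ or $N$, the inequality survives the limit $T=0$. Define the order parameter
\begin{equation}
M=\limsup_{L\to\infty}\ \limsup_{N\to\infty}\ L^{-4}\sum_{i,j}|\langle\psi_i\psi_j^*\rangle| ,
\end{equation}
where the sum is over one time slice and may be averaged over the disorder. Because of the modulus, $M$ detects vortex glass order as well as a vortex lattice. Let $d_c(B)$ be the infimum of the thicknesses with $M>0$.

Suppose that $d_c(0)$ is finite. This holds for the example below Eq.~(\ref{model}) when $J_-$ is large enough. There is no order for very negative $d$ by Dobrushin's uniqueness criterion \cite{Dobrushin}. Order at large $d$ follows by comparison with the uniform model, to which the infrared bound applies \cite{FSS}. Take $d_0=|d_c(0)|+1$. Equation (\ref{main}) gives $M=0$ for $-d_0\leq d<d_c(0)+\kappa\sigma^2$. For smaller $d$ it suffices to use Eq.~(\ref{main}) with $\kappa=0$, which holds for all $d$ because $F$ is increasing. We conclude that
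\begin{equation}
d_c(B)-d_c(0)\geq\kappa\sigma^2\geq4\kappa\left(\frac{B{\cal A}_-}{\Phi_0}\right)^2,  \label{boundary}
\end{equation}
where the second inequality holds for $0\leq B\leq\Phi_0/2{\cal A}_+$.

At $B=0$, $M$ is increasing in $d$. A film slightly thicker than $d_c(0)$ is therefore ordered in zero field, and loses its order at a field no larger than a constant times $[d-d_c(0)]^{1/2}$. This establishes that the field-tuned transition exists and that the critical field vanishes at the true, fluctuation-dominated critical point. If the boundary is a power law, its exponent satisfies $x\leq2$.

Three limitations should be kept in mind. The first concerns the exponent $x$. The square in Eq.~(\ref{main}) cannot be replaced by a lower power. On a fixed lattice with $A\propto B$, the average $\langle r_i^2\rangle$ is an even analytic function of $B$, while its zero-field derivative with respect to $d$ is positive. The boundary itself may well rise faster. Both the measured value $x\approx1.4$ and the scaling prediction $x=1/(2\nu)$ satisfy our bound, and we do not decide between them. Nor do we prove that order survives at any small $B\neq0$. The constant $\kappa$ is far too small for comparison with data.

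The second concerns the model. It has particle-hole symmetry, short-range interactions and discrete imaginary time. The proof uses amplitudes that are bounded and that fluctuate, so it does not cover the fixed-length XY model. The results on the exponents are free of these restrictions.

The third concerns the experiments. Equation (\ref{ratio}) gives the observed ordering in Bi, but we have not tested its magnitude against the measured slopes. A ratio of one half requires $S_B\approx|R_c'|$ in the middle of the temperature range, which can be checked with existing data. In NbSi the thickness-tuned product, about $0.4$ \cite{NbSi}, is smaller than the field-tuned one \cite{Aubin}. By Eq.~(\ref{ratio}), this requires either that $R_c$ increase along the boundary or that the two scans not share a temperature-independent crossing line. A weak temperature dependence of $R_c$ was also noted in Bi \cite{PRB}. In that case Eq.~(\ref{sum}) still holds with $\partial_BR_c(B,T)$ in place of $R_c'$, and the two slopes diverge with the same exponent as long as this term remains bounded as $T\to0$.

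\begin{references}
\bibitem{Sondhi} S. L. Sondhi, S. M. Girvin, J. P. Carini, and D. Shahar, Rev. Mod. Phys. {\bf 69}, 315 (1997).
\bibitem{Fisher} M. P. A. Fisher, Phys. Rev. Lett. {\bf 65}, 923 (1990); M. P. A. Fisher, G. Grinstein, and S. M. Girvin, {\it ibid.} {\bf 64}, 587 (1990).
\bibitem{MCG} N. Markovi\'{c}, C. Christiansen, and A. M. Goldman, Phys. Rev. Lett. {\bf 81}, 5217 (1998); cond-mat/9808176.
\bibitem{PRB} N. Markovi\'{c}, C. Christiansen, A. M. Mack, W. H. Huber, and A. M. Goldman, Phys. Rev. B {\bf 60}, 4320 (1999).
\bibitem{NbSi} C. A. Marrache-Kikuchi {\it et al.}, Phys. Rev. B {\bf 78}, 144520 (2008).
\bibitem{Aubin} H. Aubin {\it et al.}, Phys. Rev. B {\bf 73}, 094521 (2006).
\bibitem{MMP} A. Messager, S. Miracle-Sole, and C. Pfister, Commun. Math. Phys. {\bf 58}, 19 (1978).
\bibitem{Nie} W. Nie, H. Katsura, and M. Oshikawa, arXiv:1401.2090.
\bibitem{Frust} M. Campanino, Markov Process. Related Fields {\bf 4}, 395 (1998); E. De Santis and A. Gandolfi, Ann. Probab. {\bf 27}, 1781 (1999).
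\bibitem{Pei} Y. R. Pei, arXiv:2609.14201.
\bibitem{Blumberg} H. Blumberg, Fund. Math. {\bf 16}, 17 (1930); see also F. Bagemihl, Proc. Natl. Acad. Sci. USA {\bf 41}, 379 (1955).
\bibitem{Chayes} J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. {\bf 57}, 2999 (1986).
\bibitem{Cha} M.-C. Cha and S. M. Girvin, Phys. Rev. B {\bf 49}, 9794 (1994).
\bibitem{MaLee} M. Ma and P. A. Lee, Phys. Rev. B {\bf 32}, 5658 (1985).
\bibitem{Ginibre} J. Ginibre, Commun. Math. Phys. {\bf 16}, 310 (1970).
\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. {\bf 22}, 89 (1971); C. J. Preston, {\it ibid.} {\bf 36}, 233 (1974).
\bibitem{PV} See, for example, C. Panagiotis and W. Veitch, arXiv:2605.31344.
\bibitem{AG} M. Aizenman and G. Grimmett, J. Stat. Phys. {\bf 63}, 817 (1991); C. E. Bezuidenhout, G. R. Grimmett, and H. Kesten, Commun. Math. Phys. {\bf 158}, 1 (1993).
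\bibitem{Dobrushin} R. L. Dobrushin, Theory Probab. Appl. {\bf 13}, 197 (1968).
\bibitem{FSS} J. Fr\"{o}hlich, B. Simon, and T. Spencer, Commun. Math. Phys. {\bf 50}, 79 (1976).
\end{references}
\end{document}
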